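\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tor}{\mathrm{tor}}

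\begin{document}

\title{Duflo's theorem for quasi-lisse affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a quasi-lisse quotient of a universal affine vertex algebra of non-critical level, for instance a simple affine vertex algebra of admissible level. We prove that the annihilator of any simple weak $V$-module in the completed enveloping algebra is the annihilator of a simple highest weight module, and that only finitely many such ideals occur. The module need not be graded or have weight vectors. The proof lowers the depth of degenerate Moy--Prasad types while enlarging the ground field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\fg$ be a simple complex Lie algebra with dual Coxeter number $h^\vee$, and let $\hg=\fg(\!(t)\!)\oplus\C\one$ be its affinization. Fix a level $k\neq-h^\vee$ and put $U=U(\hg)/(\one-k)$. A $U$-module is {\bf smooth} if each vector is killed by $t^n\fg[[t]]$ for some $n$. Smooth modules are acted on by the completion
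\[
\tU=\varprojlim_n\;U/U\cdot t^n\fg[[t]],
\]
and their annihilators are closed two-sided ideals of $\tU$. We call the annihilator of a simple smooth module a {\bf primitive ideal}. Write $L(\lambda)$ for the simple highest weight module of level $k$ and highest weight $\lambda$, and $I_\lambda\subset\tU$ for its annihilator.

A theorem of Duflo \cite{Duf77} says that every primitive ideal in the enveloping algebra of a finite-dimensional reductive Lie algebra is the annihilator of a simple highest weight module. The corresponding problem for $\tU$ is whether every primitive ideal is some $I_\lambda$. The difficulty is that a smooth module need not have an energy grading, so that the theory of Zhu algebras \cite{FZ92} does not apply to it.

We solve this problem for the modules of quasi-lisse vertex algebras. Let $V=V^k(\fg)/J$ be a non-zero quotient of the universal affine vertex algebra. A weak $V$-module is the same as a smooth module killed by all modes of all elements of $J$. The image of $J$ in Zhu's $C_2$-algebra of $V^k(\fg)$, which is $\Sym(\fg)$, cuts out the {\bf associated variety} $X_V\subset\fg^*\cong\fg$ \cite{Ara12}. The vertex algebra $V$ is {\bf quasi-lisse} \cite{AK18} exactly when $X_V$ consists of nilpotent elements. This is the case for the simple quotient $L_k(\fg)$ at every admissible level \cite{Ara15}, and at various non-admissible levels \cite{AM18}. Denote by $\Lambda(V)$ the set of $\lambda$ for which $L(\lambda)$ is a $V$-module.

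\begin{theorem}\label{thm:main}
Suppose that $k\neq-h^\vee$ and that $V$ is quasi-lisse. Then $\Lambda(V)$ is finite, and every non-zero weak $V$-module has a non-zero submodule whose annihilator in $\tU$ equals $I_\lambda$ for some $\lambda\in\Lambda(V)$.

In particular, the annihilators of the simple weak $V$-modules are exactly the finitely many ideals $I_\lambda$, $\lambda\in\Lambda(V)$.
\end{theorem}

When $X_V=\{0\}$, all weak modules are graded \cite{ABD04,Miy04} and the theorem is a formal consequence. When $X_V\neq\{0\}$ this fails. Earlier results then concern restricted classes of modules, such as highest weight modules at admissible level \cite{Ara16} and relaxed highest weight modules \cite{KR22}. The finiteness of $\Lambda(V)$ is standard, see \cite{AK18}. To our knowledge the assertion about arbitrary weak modules is new, even at admissible level.

Our tool is the theory of unrefined minimal $K$-types of Moy and Prasad \cite{MP94}, which was carried over to affine Lie algebras by Chen and Kamgarpour \cite{CK17}. The quasi-lisse condition forces all types of positive depth to be degenerate, and a degenerate type can be traded for one of smaller depth by moving in the building. For $p$-adic groups the graded pieces of the Moy--Prasad filtration are finite groups, so a module always contains eigenvectors for them. Here the graded pieces act through polynomial rings, and there may be no eigenvector. The new step in the proof is to pass to the generic point of an associated prime, which produces a different module over a larger field, and to transport information about annihilators back to the original module.

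\begin{remark}
Theorem \ref{thm:main} is a partial solution of the problem for $\tU$. We do not treat primitive ideals that contain the modes of no ideal $J$ with quasi-lisse quotient. See Remark \ref{rmk:limit}.
\end{remark}

\section{Hypotheses and conventions}\label{sec:conv}

Throughout we assume $k\neq-h^\vee$. The quasi-lisse hypothesis is imposed only where it is stated. Let $G$ be the simply connected group with Lie algebra $\fg$. Fix a Cartan subalgebra $\fh$ with root system $\Phi$, and a Borel subalgebra containing it. We identify $\fg^*$ with $\fg$ by the normalized invariant form $(\,,)$. Let $\fh_\Q$ be the rational span of the coroots, and write $\fg_0=\fh$.

For $x\in\fh_\Q$ we give $\fg_\alpha t^n$ the {\bf degree} $n+\alpha(x)$, where $\alpha\in\Phi\cup\{0\}$, and we give $\one$ degree $0$. Let $\fg_{x=r}$ be the span of the $\fg_\alpha t^n$ of degree $r$. The subalgebras $\fg_{x>r}\subset\fg_{x\ge r}$ of $\fg(\!(t)\!)$, for $r\geq 0$, and $\fg_{x<0}$ have the evident meaning. Evaluation at $t=1$ identifies $\fg_{x=r}$ with the $e^{2\pi ir}$-eigenspace of $\Ad(\exp 2\pi ix)$ on $\fg$. The pairing $\langle\xi,y\rangle=(\xi(1),y(1))$ identifies $\fg_{x=-r}$ with the dual of $\fg_{x=r}$. Thus any $f\in\Sym(\fg)$ has a restriction
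\[
f_{x,r}\in\Sym(\fg_{x=r}),\qquad f_{x,r}(\xi)=f(\xi(1))\quad(\xi\in\fg_{x=-r}).
\]

The Lie algebra $\fl=\fg_{x=0}$ is reductive. We embed $U(\fl)$ in $U$ by fixing the root vectors and sending $h\in\fh$ to $h-k(x,h)$. If $L_0\in\tU$ is the Sugawara operator, then $D_x=L_0-x$ satisfies $[D_x,y]=-jy$ for $y\in\fg_{x=j}$.

For $r\in\Q_{\ge0}$ put
\[
N_{x,r}=U/U\fg_{x>r}.
\]
This is a smooth module. It is graded by degree, and has a PBW filtration $F_j$. By the PBW theorem,
\begin{equation}\label{eq:deg}
F_jN_{x,r}\text{ has no non-zero component of degree }>jr.
\end{equation}
We have $N_{x,0}=U(\fl)\oplus\fg_{x<0}N_{x,0}$. Let $\pi:\tU\to U(\fl)$ send $u$ to the first component of $u\cdot1$. It is a map of $U(\fl)$-bimodules. For $r>0$ we have $[\fg_{x\ge r},\fg_{x\ge r}]\subset\fg_{x>r}$. Hence $\Sym(\fg_{x=r})$ acts on $N_{x,r}$ from the right, and on the invariants $M^{\fg_{x>r}}$ of any smooth module $M$.

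Let $K\supset\C$ be an algebraically closed field. All the above makes sense for $\hg_K=(\fg\otimes K(\!(t)\!))\oplus K\one$, and we call a smooth $\hg_K$-module of level $k$ a {\bf $K$-module}. The algebra $\tU$ acts on it $K$-linearly. For a two-sided ideal $I\subset\tU$, the space
\[
M[I]=\{m\in M\mid Im=0\}
\]
is a $K$-submodule. The group $G(K(\!(t)\!))$ acts on $\hg_K$ by continuous automorphisms, and $M^\gamma$ denotes the twist of $M$ by an element $\gamma$.

We use the following two results on the enveloping algebra of a complex reductive Lie algebra $\fl$. A prime ideal of $U(\fl)$ that meets the center in a maximal ideal is primitive \cite[Theorem 8.5.7]{Dix96}. A primitive ideal is the annihilator of a simple highest weight module, for any given Borel subalgebra \cite{Duf77}.

\section{Some elementary module theory}

We begin by computing how the relations of $V$ act on Moy--Prasad invariants. Let $\bar J\subset\Sym(\fg)$ be the image of $J$. It is a graded $G$-stable ideal with zero locus $X_V$.

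\begin{lemma}\label{lem:symbol}
Let $x\in\fh_\Q$, and let $f\in\bar J$ be homogeneous of degree $\delta>0$.
\begin{enumerate}[label=(\alph*)]
\item For $r>0$, the element $f_{x,r}$ kills $M^{\fg_{x>r}}$ for every weak $V$-module $M$.
\item There is an element of $U(\fl)$, of filtration degree at most $\delta$ and with symbol $f_{x,0}$ in degree $\delta$, that kills $M^{\fg_{x>0}}$ for every weak $V$-module $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge0$. We may assume that $f$ has an $\fh$-weight $\beta$. Write it as a combination of monomials $y^1\cdots y^\delta$ in weight vectors of $\fg$. Such a monomial contributes to $f_{x,r}$ only if there are integers $m_i$ with $y^it^{m_i}\in\fg_{x=r}$ for all $i$, and it then contributes $\prod_iy^it^{m_i}$. In that case $n:=\delta r-\beta(x)$ equals $\sum_im_i$. So if $n\notin\Z$ then $f_{x,r}=0$ and there is nothing to prove. Assume $n\in\Z$.

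Lift $f$ to an element $a\in J$ of conformal weight $\delta$ and $\fh$-weight $\beta$. Then $a$ is the same combination of the vectors $(y^1t^{-1})\cdots(y^\delta t^{-1})|0\rangle$, plus PBW monomials with fewer than $\delta$ factors. Write $Y(a,z)=\sum_ma_mz^{-m-\delta}$. The mode $a_n$ has degree $n+\beta(x)=\delta r$.

A monomial of $a$ with fewer than $\delta$ factors contributes an element of $F_{\delta-1}N_{x,r}$ to $a_n\cdot1$. A monomial with $\delta$ factors contributes the sum, over all $m_1+\dots+m_\delta=n$, of the products of the $y^it^{m_i}$ in some order. If one factor of such a product has degree $>r$, moving it to the right shows that the product lies in $F_{\delta-1}N_{x,r}$. Otherwise all its factors have degree $r$. Therefore
\[
a_n\cdot1\equiv f_{x,r}\pmod{F_{\delta-1}N_{x,r}}.
\]
If $r>0$, then \eqref{eq:deg} shows that $F_{\delta-1}N_{x,r}$ vanishes in degree $\delta r$, so that $a_n\cdot1=1\cdot f_{x,r}$. If $r=0$, then $a_n\cdot 1$ lies in the degree zero component $U(\fl)$ of $N_{x,0}$. Since $a_n$ kills $M$, both assertions follow.
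\end{proof}

\begin{corollary}\label{cor:center}
Suppose that $V$ is quasi-lisse, and let $x\in\fh_\Q$. There is an ideal of finite codimension in the center $Z$ of $U(\fl)$ that kills $M^{\fg_{x>0}}$ for every weak $V$-module $M$. In particular $\Lambda(V)$ is finite.
\end{corollary}

\begin{proof}
Let $\fa\subset U(\fl)$ be the common annihilator of these spaces. By Lemma \ref{lem:symbol}(b), the zero locus of $\gr\fa$ consists of elements of $\fl$ that are nilpotent in $\fg$. Hence $(\gr\fa)^{\fl}$ has finite codimension in $\Sym(\fl)^{\fl}$. As the adjoint action is semisimple, we have $\gr(\fa\cap Z)=(\gr\fa)^{\fl}$, which gives the first assertion. For $x=0$ it shows that the $\fg$-module generated by the highest weight vector of $L(\lambda)$, $\lambda\in\Lambda(V)$, has one of finitely many infinitesimal characters.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $x\in\fh_\Q$ and $r\in\Q_{\ge0}$, and work over any $K$.
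\begin{enumerate}[label=(\alph*)]
\item Every non-zero subquotient of $N_{x,r}$ has a non-zero vector killed by $\fg_{x>r}$.
\item Suppose that $r>0$, and let $B$ be a quotient of $N_{x,r}$ as a $(U,\Sym(\fg_{x=r}))$-bimodule. Let $s\in\Sym(\fg_{x=r})$, with a lift $\tilde s\in U(\fg_{x\ge r})$. If $b\in B$ satisfies $bs=0$, then $\tilde s^{\,n}b=0$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak n=\fg_{x\ge r}$ if $r>0$, and $\mathfrak n=\fg_{x>0}$ if $r=0$. The adjoint action of $\mathfrak n$ on $N_{x,r}$ preserves each $F_j$, and raises degrees by at least a fixed positive amount. By \eqref{eq:deg}, each element of $N_{x,r}$ is killed by all sufficiently long products of operators in $\ad\mathfrak n$. On $\fg_{x>r}$ the adjoint action agrees with the left action, and (a) follows.

For (b), write $\mathsf L$ and $\mathsf R$ for the left and right actions. For $y\in\fg_{x=r}$ we have $\mathsf L_y=\mathsf R_y+\ad y$. The operators $\mathsf R_y$ commute with each other and with all left multiplications, hence with $\ad\mathfrak n$. So $\mathsf L_{\tilde s}-\mathsf R_s$ is a sum of terms, each of which is a right multiplication composed with a non-empty product of operators in $\ad\mathfrak n$. It is therefore locally nilpotent on $N_{x,r}$ and on $B$. If $\mathsf R_sb=0$, then $\mathsf L_{\tilde s}^nb=(\mathsf L_{\tilde s}-\mathsf R_s)^nb$, which vanishes for large $n$.
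\end{proof}

\begin{lemma}\label{lem:twist}
Let $M$ be a $K$-module, $I\subset\tU$ a two-sided ideal, and $\gamma\in G(K(\!(t)\!))$. Then $M^\gamma[I]=M[I]$ as subspaces of $M$.
\end{lemma}

\begin{proof}
Let $U_K$ and $\tU_K$ be the analogues of $U$ and $\tU$ over $K$. We claim that every closed two-sided ideal of $\tU_K$ is stable under $\Ad(\gamma)$. As $G(K(\!(t)\!))$ is generated by its root subgroups, we may take $\gamma=\exp y$ with $y\in\fg_\alpha\otimes K(\!(t)\!)$ and $\alpha\in\Phi$. Then $\ad y$ is locally nilpotent on $U_K$.

Let $U_n$ be the left ideal of $U_K$ generated by $\fg\otimes t^nK[[t]]$. Given $n$, there is an $n'$ such that $\exp(c\ad y)U_{n'}\subset U_n$ for all $c\in K$. Comparing powers of $c$ gives $(\ad y)^jU_{n'}\subset U_n$ for all $j$. Consequently, for every $u\in\tU_K$, the series $\sum_j(\ad y)^ju/j!$ converges to $\Ad(\gamma)u$. This proves the claim.

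The annihilator of $M[I]$ in $\tU_K$ is a closed two-sided ideal containing the image of $I$. By the claim it contains $\Ad(\gamma)^{\pm1}I$. Hence $M[I]\subset M^\gamma[I]$, and equality holds by symmetry.
\end{proof}

Theorem \ref{thm:main} will follow from the next statement, which is formulated over all fields $K$ so as to allow an induction.

\begin{proposition}\label{prop:main}
Suppose that $V$ is quasi-lisse. Let $I\subset\tU$ be a closed two-sided ideal containing all modes of all elements of $J$. Let $K\supset\C$ be algebraically closed, and let $M$ be a non-zero $K$-module with $IM=0$. Then there is a $\lambda\in\Lambda(V)$ such that $I\subset I_\lambda$ and $M[I_\lambda]\neq0$.
\end{proposition}

We postpone the proof to \S\ref{sec:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\Lambda(V)$ is finite by Corollary \ref{cor:center}. Let $M$ be a non-zero weak $V$-module. By Proposition \ref{prop:main} with $K=\C$ and $I=\Ann M$, some $\lambda\in\Lambda(V)$ has $M[I_\lambda]\neq0$. Choose such a $\lambda$ with $I_\lambda$ maximal for inclusion, and put $M_1=M[I_\lambda]$. Applying the proposition to $M_1$ and its annihilator, we find $\mu\in\Lambda(V)$ with
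\[
I_\lambda\subset\Ann M_1\subset I_\mu\qquad\text{and}\qquad M_1[I_\mu]\neq0.
\]
Maximality forces $I_\mu=I_\lambda$, so $\Ann M_1=I_\lambda$. If $M$ is simple then $M_1=M$.
\end{proof}

\begin{corollary}\label{cor:max}
Suppose that $V$ is quasi-lisse. Every proper closed two-sided ideal $I\subset\tU$ containing the modes of $J$ is contained in some $I_\lambda$, $\lambda\in\Lambda(V)$.
\end{corollary}

\begin{proof}
Since $I$ is closed and does not contain $1$, the smooth module $N_{0,n}/IN_{0,n}$ is non-zero for large $n$. Apply Proposition \ref{prop:main} to it.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:main}

Fix $I$ as in the proposition. Call a $K$-module $M$ {\bf good} if $M[I_\lambda]\neq0$ for some $\lambda$ with $I\subset I_\lambda$. Such a $\lambda$ automatically lies in $\Lambda(V)$. By Lemma \ref{lem:twist}, twisting by $G(K(\!(t)\!))$ affects neither goodness nor the condition $IM=0$.

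For a non-zero $K$-module $M$ define
\[
r(M)=\inf\{r\in\Q_{\ge0}\mid M^{\fg_{x>r}}\neq0\text{ for some }x\in\fh_\Q\}.
\]
As with the optimal points of \cite{MP94}, the infimum is attained and lies in a discrete set. Indeed, suppose that $m\neq0$ is killed by $\fg_{x>r}$. For $\alpha\in\Phi\cup\{0\}$ let $n_\alpha$ be the largest integer with $n_\alpha+\alpha(x)\le r$. Minimize $r_1$ over the polyhedron
\[
\{(x_1,r_1)\in\fh_\R\times\R\mid n_\alpha+\alpha(x_1)\le r_1\text{ for all }\alpha\in\Phi\cup\{0\}\}.
\]
This polyhedron contains $(x,r)$ and contains no line, and $r_1\ge n_0\ge0$ on it. So the minimum is attained at a vertex $(x_1,r_1)$, with $r_1\le r$. By Cramer's rule $x_1\in\fh_\Q$ and $r_1\in\frac1e\Z$, for a positive integer $e$ depending only on $\Phi$. Finally $\fg_{x_1>r_1}\subset\fg_{x>r}$, so $\fg_{x_1>r_1}$ kills $m$.

We prove that every non-zero $K$-module $M$ with $IM=0$ is good, by induction on $r(M)\in\frac1e\Z_{\ge0}$, for all $K$ at once.

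\subsection*{Depth zero}
Suppose that $E=M^{\fg_{x>0}}\neq0$. After twisting by a representative of an element of the affine Weyl group, we may assume that $x$ lies in the closure of the fundamental alcove. In this step we regard $M$ as a module over $\C$.

The operator $D_x$ acts on $E$ through $\pi(D_x)$, which is central in $U(\fl)$. By Corollary \ref{cor:center} it satisfies a non-zero polynomial equation on $E$. Choose an eigenvalue $c$ of $D_x$ on $E$ with largest real part. Among the non-zero $\fl$-submodules of the $c$-eigenspace, choose $T$ whose annihilator $\fp\subset U(\fl)$ is maximal; this is possible because $U(\fl)$ is Noetherian. The ideal $\fp$ is prime. For if $\fa_1\fa_2\subset\fp$ and $\fa_2T\neq0$, then $\fa_1$ kills the submodule $\fa_2T$, whose annihilator is $\fp$ by maximality.

By Corollary \ref{cor:center}, the prime ideal $\fp\cap Z$ has finite codimension in $Z$, so it is maximal. Hence $\fp$ is primitive, and it is the annihilator of a simple highest weight $\fl$-module $T'$. Here we use the Borel subalgebra of $\fl$ given by the positive affine roots that vanish at $x$. Because $x$ lies in the closed fundamental alcove, there is a $\lambda$ such that $T'$ is the lowest $D_x$-eigenspace of $L(\lambda)$.

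Put $W=UT\subset M$. The operator $D_x$ is semisimple on $W$, its eigenvalues lie in $c+\Q_{\geq0}$ and have bounded denominators relative to $c$, and its $c$-eigenspace is $T$. Thus $W=T\oplus\fg_{x<0}W$. A non-zero submodule of $W$ is stable under $D_x$, and its lowest eigenspace lies in $E$. By the choice of $c$, this eigenspace lies in $T$. So no non-zero submodule of $W$ is contained in $\fg_{x<0}W$.

For $u\in\tU$ and $\tau\in T$, the component of $u\tau$ in $T$ is $\pi(u)\tau$. Applying the last observation to the submodules generated by the vectors $ub\tau$, with $b\in U$, we obtain
\begin{equation}\label{eq:ann}
\Ann W=\{u\in\tU\mid\pi(aub)\in\fp\text{ for all }a,b\in U\}.
\end{equation}
The same argument applies to the simple module $L(\lambda)=T'\oplus\fg_{x<0}L(\lambda)$, and shows that $I_\lambda$ is also given by the right side of \eqref{eq:ann}. Hence $I\subset\Ann W=I_\lambda$, and $M$ is good.

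\subsection*{Passage to a generic point}
Now suppose that $r=r(M)>0$, and choose $x$ with $E=M^{\fg_{x>r}}\neq0$. From here on $U$, $N_{x,r}$ and the spaces $\fg_{x=j}$ are taken over $K$. Let $S=\Sym(\fg_{x=r})$. Choose a non-zero $v\in E$ whose annihilator $\fp\subset S$ is maximal among the annihilators of non-zero vectors of $E$. Then $\fp$ is prime. Consider
\[
B=N_{x,r}/(IN_{x,r}+N_{x,r}\fp),\qquad\varphi:B\to M,\quad u\cdot1\mapsto uv.
\]
Here $B$ is a $(U,S/\fp)$-bimodule, and $\varphi$ is a non-zero map of $K$-modules. Let $B_{\tor}\subset B$ be the torsion submodule for the right action of the domain $S/\fp$. We claim that
\begin{equation}\label{eq:tor}
\varphi(B_{\tor})=0.
\end{equation}

Suppose not. By Lemma \ref{lem:nil}(a) there is a $b\in B_{\tor}$ such that $v'=\varphi(b)$ is a non-zero vector of $E$. The right annihilator of $b$ in $S$ contains $\fp$ and some $s_0\notin\fp$. By Lemma \ref{lem:nil}(b), each element of $\fp+Ss_0$ has a power that kills $v'$. So any associated prime of the module $Sv'$ strictly contains $\fp$. Such a prime is the annihilator of a non-zero vector of $E$, contrary to the choice of $\fp$. This proves \eqref{eq:tor}.

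Let $K'$ be an algebraic closure of the fraction field of $S/\fp$, and put
\[
W=B\otimes_{S/\fp}K',\qquad w=1\otimes1.
\]
Then $W$ is a $K'$-module generated by $w$, and $IW=0$. It contains $\bar B=B/B_{\tor}$ as a $K$-submodule, and by \eqref{eq:tor} the map $\varphi$ factors through $\bar B$. In particular $W\neq0$. The homomorphism $S\to K'$ is a point $\xi\in\fg_{x=-r}\otimes_KK'$, and
\begin{equation}\label{eq:type}
\fg_{x>r}\,w=0,\qquad yw=\langle\xi,y\rangle w\quad(y\in\fg_{x=r}).
\end{equation}
By Lemma \ref{lem:symbol}(a) we have $f_{x,r}\in\fp$ for all homogeneous $f\in\bar J$. So $\xi(1)$ is a $K'$-point of $X_V$. Since $V$ is quasi-lisse, $\xi(1)$ is nilpotent.

\subsection*{Lowering the depth}
This step is the argument of \cite{MP94} for degenerate types. By the Jacobson--Morozov theorem for periodically graded Lie algebras \cite{Vin79}, there is a semisimple element $h\in\fg_{x=0}\otimes_K K'$ with $[h,\xi]=2\xi$, such that $\ad h(1)$ has integer eigenvalues. Consider the subgroup of $G(K'(\!(t)\!))$ generated by the maximal torus over $K'$ and by the affine root groups of degree zero. It preserves the grading defined by $x$, and it contains an element conjugating $h$ into the Cartan subalgebra. Replacing $W$ by its twist by such an element, we may assume that \eqref{eq:type} holds with $h\in\fh_\Q$ and $[h,\xi]=2\xi$. By Lemma \ref{lem:twist} this twist does not change which subquotients of $W$ are good.

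It now follows from \eqref{eq:type} that $\fg_\alpha t^n$ kills $w$ unless
\begin{enumerate}[label=(\roman*)]
\item $n+\alpha(x)<r$, or
\item $n+\alpha(x)=r$ and $\alpha(h)=-2$.
\end{enumerate}
Put $x'=x+\epsilon h$ for a small rational $\epsilon>0$. There is a rational $r'$, with $0\le r'<r$, such that $n+\alpha(x')\le r'$ in both cases. Therefore $\fg_{x'>r'}$ kills $w$, and $W$ is a quotient of $N_{x',r'}$ over $K'$. By Lemma \ref{lem:nil}(a), every non-zero $K'$-subquotient $W'$ of $W$ has $r(W')\le r'<r$. By the induction hypothesis, all of them are good. We now undo the twist.

\subsection*{Return to $M$}
By Zorn's lemma there is a $K'$-submodule $W_0\subset W$ that is maximal subject to $\varphi(W_0\cap\bar B)=0$. It is proper, since $\varphi\neq0$. As $W/W_0$ is good, there are a $\lambda$ with $I\subset I_\lambda$ and a $K'$-submodule $W_1\supsetneq W_0$ with $I_\lambda W_1\subset W_0$. By maximality $M_1=\varphi(W_1\cap\bar B)$ is non-zero. Moreover
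\[
I_\lambda M_1=\varphi\bigl(I_\lambda(W_1\cap\bar B)\bigr)\subset\varphi(W_0\cap\bar B)=0.
\]
So $M$ is good. This finishes the induction, and with it the proof of Proposition \ref{prop:main}.

\section{Additional remarks}

The quasi-lisse hypothesis entered \S\ref{sec:main} in two places: through Corollary \ref{cor:center}, and through the nilpotence of $\xi(1)$. The second use characterizes it. Say that a smooth module {\bf contains the type} $(x,r,\xi)$, where $r>0$ and $\xi\in\fg_{x=-r}$, if it has a non-zero vector $w$ satisfying \eqref{eq:type}. Call the type {\bf degenerate} if $\xi(1)$ is nilpotent.

\begin{corollary}\label{cor:variety}
Let $V$ be any non-zero quotient of $V^k(\fg)$, with $k\neq-h^\vee$. Then $X_V$ is the set of all $\xi(1)$, where $(x,r,\xi)$ runs over the types contained in weak $V$-modules. In particular, $V$ is quasi-lisse if and only if all these types are degenerate.
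\end{corollary}

\begin{proof}
Every such $\xi(1)$ lies in $X_V$ by Lemma \ref{lem:symbol}(a). For the converse we use a construction of Li \cite{Li99}. The adjoint vertex operators make the space of functionals on $V$ that satisfy the truncation condition into a weak $V$-module, and this space contains $(V/C_2(V))^*$. On it, $yt^n$ acts as minus the transpose of $yt^{-n}$.

Let $\eta\in X_V$. Then $-\eta\in X_V$, and evaluation at $-\eta$ is a non-zero functional $w$ on $V/C_2(V)$. It is killed by $t^2\fg[[t]]$, and $yt$ acts on it by the scalar $(\eta,y)$. So this module contains the type $(0,1,\eta t^{-1})$.
\end{proof}

\begin{remark}\label{rmk:limit}
When $V$ is not quasi-lisse, Corollary \ref{cor:variety} provides non-degenerate types, and the depth of such a type cannot be lowered by the argument of \S\ref{sec:main}. To prove Duflo's theorem for all of $\tU$ one would have to degenerate these types to zero without enlarging the annihilator. We have not been able to do this in general.
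\end{remark}

\begin{remark}
Some restriction on the level is necessary for the problem on all of $\tU$. At $k=-h^\vee$, the Segal--Sugawara vectors attached to the basic invariant polynomials $P$ of $\fg$ have central modes; see \cite{Fre07}. The modes of positive degree act by zero on every highest weight module. On the other hand, take $\eta\in\fg$ with $P(\eta)\neq0$, and a simple quotient of the module induced from the character $\eta t^{-1}$ of $t\fg[[t]]$. The computation in Lemma \ref{lem:symbol} shows that the mode of degree $\deg P$ acts on it by $P(\eta)$. Its annihilator is therefore not that of a highest weight module.
\end{remark}

\end{document}
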